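\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\wto}{\rightharpoonup}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[The mass-critical hyperbolic NLS]{The mass-critical hyperbolic Schr\"odinger equation
with axial symmetry or an inhomogeneous nonlinearity}
\author{Claude}
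\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $L^2_x(\R^d)$ solution of $iu_t+\Delta_{x'}u-\Delta_{x''}u=\pm|u|^{4/d}u$ that is radial
in $x'\in\R^k$, $2\le k<d$, is global and scatters. In contrast to the elliptic equation, there is no critical
mass in the focusing case. The sign may even be replaced by any bounded real coefficient with the same symmetry.

For the mass-critical nonlinearity $a(t,x)|x|^{-b}|u|^{(4-2b)/d}u$, with $0<b<2$ and $a$ bounded and real, we
reach the same conclusion in all dimensions $d\geq2$ and with no symmetry assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem for the hyperbolic, or non-elliptic, nonlinear Schr\"odinger equation
\begin{equation}\label{hnls}
iu_t+Lu=\mu|u|^pu,\qquad L:=\Delta_{x'}-\Delta_{x''},
\end{equation}
with data in $L^2_x(\R^d)$. Here $x=(x',x'')\in\R^k\times\R^l$, with $k,l\ge1$ and $d=k+l$, and $\mu=\pm1$.

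Equations of this type govern the envelope of a wave train when the Hessian of the dispersion relation is
indefinite. Examples are gravity waves on deep water and optical pulses in media with normal dispersion
\cite{SW,SS}. In optics, $x'$ is the variable transverse to the beam and $\mu=-1$ makes the medium focusing
in $x'$. One asks whether the opposite sign of the dispersion in $x''$ prevents collapse.

The energy of \eqref{hnls} is indefinite for both signs of $\mu$, so the only useful conserved quantity is the
mass. The strongest nonlinearity that the mass can be expected to control is $p=4/d$.

\subsection{The mass-critical equation}

We shall not use the Hamiltonian structure, and so we work with the more general equation
\begin{equation}\label{nls}
iu_t+Lu=F_a(u):=a(t,x)|x|^{-b}|u|^pu,\qquad 0\le b<2,\quad p:=\frac{4-2b}{d}.
\end{equation}
A \emph{coefficient} is a measurable function $a:\R\times\R^d\to[-1,1]$. Any bounded real $a$ can be brought to this
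form by multiplying $u$ by a constant. The mass, and the spacetime norm that measures scattering, are
$$
M(u):=\int_{\R^d}|u(t,x)|^2\,dx,\qquad
\|u\|_{Z(I)}:=\Bigl(\int_I\int_{\R^d}|x|^{-b}|u|^{r}\,dx\,dt\Bigr)^{1/r},\quad r:=p+2.
$$
We write $Z$ for $Z(\R)$.

\begin{definition}[Solution]
A \emph{solution} on an interval $I$ is a function $u$ that lies in $C^0_tL^2_x(J\times\R^d)\cap Z(J)$ for each compact
$J\subset I$ and that obeys, for some coefficient $a$ and all $t,t_0\in I$,
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)L}u(t_0)-i\int_{t_0}^te^{i(t-s)L}F_a(u(s))\,ds.
\end{equation}
It \emph{blows up forward in time} if $\|u\|_{Z([t_0,\sup I))}=\infty$; backward blowup is defined likewise.
It \emph{scatters} if $I=\R$ and $e^{-itL}u(t)$ converges in $L^2_x$ as $t\to\pm\infty$.
\end{definition}

The local theory is that of Cazenave and Weissler \cite{CW}; see Section~\ref{S:linear} for the estimates that
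it needs.

\begin{proposition}[Local theory]\label{local}
Given a coefficient $a$, a time $t_0$, and $u_0\in L^2_x$, there is a unique maximal-lifespan solution with
$u(t_0)=u_0$. Its lifespan is open and its mass is conserved. It blows up at any finite endpoint of its lifespan,
and it scatters if it blows up in neither direction. Moreover:
\begin{itemize}
\item[(i)] (Small data) There is $\eta_0>0$ so that if $t_0\in I$ and
$\eta:=\|e^{i(t-t_0)L}u_0\|_{Z(I)}\le\eta_0$, then $u$ exists on $I$, with $\|u\|_{Z(I)}\le2\eta$ and
$\|u-e^{i(t-t_0)L}u_0\|_{L^\infty_tL^2_x}\lesssim\eta^{p+1}$. The same holds for data prescribed at
$t_0=\pm\infty$.
\item[(ii)] (Stability) Let $t_0\in I$ and $\|\tilde u\|_{Z(I)}\le K$, and put
$$
e:=\tilde u-e^{i(t-t_0)L}u_0+i\int_{t_0}^te^{i(t-s)L}F_a(\tilde u(s))\,ds.
$$
If $\|e\|_{Z(I)}$ is small enough depending only on $K$, then $u$ exists on $I$ and
$\|u-\tilde u\|_{Z(I)}\lesssim_K\|e\|_{Z(I)}$.
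\end{itemize}
\end{proposition}

Let $A:=\operatorname{diag}(I_k,-I_l)$, $Q(\xi,\zeta):=\xi\cdot A\zeta$, and $Q(\xi):=Q(\xi,\xi)$. Then $e^{itL}$ is the
Fourier multiplier $e^{-itQ(\xi)}$. We call $\{0\}\times\R^l$ the \emph{axis}. A function is \emph{axially symmetric}
if it is invariant under all rotations of $x'$.

\begin{definition}[Symmetry group]\label{D:sym}
If $b=0$, let $W$ be $\R^d$ or the axis; if $b>0$, let $W=\{0\}$. The group $G_W$ consists of the unitary maps
$$
gf(x)=N^{d/2}e^{i\theta+i\xi_0\cdot x}f\bigl(N(x-x_0)\bigr),\qquad
\theta\in\R/2\pi\mathbb Z,\quad N>0,\quad x_0,\xi_0\in W.
$$
For such $g$ we put
$$
T_gu(t,x):=N^{d/2}e^{i\theta+i\xi_0\cdot x-itQ(\xi_0)}u\bigl(N^2t,N(x-x_0-2tA\xi_0)\bigr).
$$
\end{definition}

The maps $T_g$ and the time translations preserve the mass and the $Z$ norm. They take free waves to free waves,
and they take solutions to solutions, in general with a different coefficient. When $W$ is the axis, they
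preserve the axial symmetry of both $u$ and $a$. We will also use the elementary fact that
\begin{equation}\label{weak null}
g_nf\wto0\ \text{ for all $f\in L^2_x$, whenever $g_n$ leaves every compact subset of $G_W$.}
\end{equation}

\subsection{The scattering problem}

For the elliptic equation, $l=0$, the large data problem with constant $a$ and $b=0$ is well understood.
Defocusing solutions scatter, and so do focusing solutions of mass less than that of the ground state. This was
proved for radial data in \cite{KTV,KVZ,TVZ:radial} and in general by Dodson \cite{D1,D2,D3,D4}. Liu, Miao, and
Zheng \cite{LMZ} obtained the analogous theorem for $d\ge3$ and $0<b<\min(2,d/2)$. In the focusing case the
restriction on the mass cannot be removed.

For \eqref{hnls} there is no ground state: Ghidaglia and Saut, who began the systematic study of the equation
\cite{GS1}, proved that it has no localized travelling waves \cite{GS2}. It is thus natural to expect that
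there is no critical mass. For $d=2$ and $p=2$, scattering for all $L^2_x$ data is conjectured in the paper of
Dodson, Marzuola, Pausader, and Spirn \cite{DMPS}. Global existence for the cubic equation in two and three
dimensions is Open Problem~6 in \cite{DLS}. See also the survey \cite{SW}.

In the plane, Rogers and Vargas \cite{RV} proved a refined Strichartz inequality and deduced mass concentration
at blowup, and minimal blowup solutions were constructed in \cite{DMPS} under the assumption that the conjecture
fails. Special solutions outside $H^1_x$ are studied in \cite{CF}. The defocusing Davey--Stewartson~II equation,
which has the same linear part but is nonlocal and completely integrable, scatters for all $L^2_x$ data by a theorem
of Nachman, Regev, and Tataru \cite{NRT}. For the local equation \eqref{nls}, the scattering results that we know
of in the literature all require small data.

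\subsection{Main results}

Our first theorem solves the mass-critical problem for axially symmetric solutions.

\begin{theorem}[Axial symmetry]\label{T:axial}
Let $b=0$, $k\ge2$, and $l\ge1$. For every axially symmetric coefficient $a$ and every axially symmetric
$u_0\in L^2_x(\R^d)$, the solution to \eqref{nls} with $u(0)=u_0$ is global and scatters. Moreover,
$\|u\|_Z\le C(M(u_0))$, uniformly in $a$.
\end{theorem}

When the nonlinearity decays in space, no symmetry is needed and the plane is included.

\begin{theorem}[Inhomogeneous nonlinearity]\label{T:inhom}
Let $0<b<2$ and $k,l\ge1$. For every coefficient $a$ and every $u_0\in L^2_x(\R^d)$, the solution to \eqref{nls}
with $u(0)=u_0$ is global and scatters. Moreover, $\|u\|_Z\le C(M(u_0))$, uniformly in $a$.
\end{theorem}

Theorem~\ref{T:axial} applies, for example, to
$$
iu_t+u_{xx}+u_{yy}-u_{zz}+|u|^{4/3}u=0
$$
with Gaussian data of any amplitude that are radial in $(x,y)$. If the sign of $u_{zz}$ is reversed, large data
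of this form blow up in finite time. We also obtain an $H^1_x$ bound, which the energy does not provide.

\begin{corollary}[No collapse]\label{C:H1}
Let $k\ge2$, $l\ge1$, $p=4/d$, and $\mu=\pm1$. If $u_0\in H^1_x(\R^d)$ is axially symmetric, then the solution to
\eqref{hnls} obeys $\sup_{t\in\R}\|\nabla u(t)\|_2\le C(M(u_0))\|\nabla u_0\|_2$.
\end{corollary}

\begin{remarks}
1. The size of the coefficient at infinity is sharp in both theorems. Given $\eps>0$, let
$\phi:=\langle x\rangle^{-d/2-\eps/p}$ and $\tilde a:=\phi^{-p-1}L\phi$. Then $\tilde a$ is smooth, real, and axially
symmetric, and $|\tilde a|\lesssim\langle x\rangle^{-b+\eps}$. Yet $\phi\in L^2_x$ is a stationary solution of
$iu_t+Lu=\tilde a|u|^pu$.

2. We do not treat $b=0$ without symmetry, so we do not prove the planar conjecture of \cite{DMPS}. Nor do we
treat the cubic equation in $\R^3$, which is mass-supercritical.
\end{remarks}

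\subsection{Reduction to almost periodic solutions}

\begin{definition}[Almost periodicity]\label{D:ap}
A solution $u$ with lifespan $I$ is \emph{almost periodic modulo $G_W$} if there are a compact set
$\cK\subset L^2_x$ and elements $g(t)\in G_W$ with $u(t)\in g(t)\cK$ for all $t\in I$. We denote the scaling and
translation parameters of $g(t)$ by $N(t)$ and $x(t)$, and we call $\lambda(t):=1/N(t)$ the \emph{width} of $u$.
\end{definition}

The main theorems follow at once from the next two.

\begin{theorem}[Reduction]\label{T:reduction}
If Theorem~\ref{T:axial} or Theorem~\ref{T:inhom} fails, then there is a non-zero maximal-lifespan solution that
is almost periodic modulo $G_W$. Here $W$ is the axis in the first case and $\{0\}$ in the second.
\end{theorem}

\begin{theorem}[Liouville theorem]\label{T:liouville}
Let $k,l\ge1$ and $0\le b<2$, and let $W$ be as in Definition~\ref{D:sym}. Every maximal-lifespan solution that
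is almost periodic modulo $G_W$ is zero.
\end{theorem}

Theorem~\ref{T:liouville} assumes no symmetry of $u$, and it allows $W=\R^d$ when $b=0$. Thus, at the critical
power, it extends the non-existence of travelling waves in \cite{GS2} to breathers and to self-similar solutions
that are merely in $L^2_x$. Escauriaza, Kenig, Ponce, and Vega \cite{EKPV} proved uniqueness theorems that also
cover non-elliptic $L$, under the hypothesis of sufficiently fast exponential decay. We need no rate of decay.

The operator $L$ is also invariant under the non-compact group $O(k,l)$, which is not part of $G_W$. The
hypotheses of Theorems~\ref{T:axial} and~\ref{T:inhom} are used only to keep this group out of
Theorem~\ref{T:reduction}.

\subsection{Outline of the proof}

Theorem~\ref{T:reduction} is proved by the minimal counterexample method of Keraani \cite{Keraani}, Kenig and
Merle \cite{KM}, and Tao, Visan, and Zhang \cite{TVZ:min}. That a decaying coefficient can take the place of
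symmetry in this method was exploited in \cite{MMZ}. The inverse Strichartz inequality that we need is proved in
Section~\ref{S:inverse}, and the reduction in Section~\ref{S:ap}.

With a rough coefficient, there is no energy, virial, or Morawetz identity with which to prove
Theorem~\ref{T:liouville}. We use null directions instead. If $Q(m)=0$, then the coordinate $m\cdot x$ commutes
with its own velocity under the free flow. A solution can therefore be split \emph{exactly} into waves that move
up and waves that move down across a plane $m\cdot x=\alpha+\beta t$. We represent the former by Duhamel's formula
from the future and the latter by Duhamel's formula from the past. Above the plane, the resulting formula involves
only the values of $u$ above the plane. In Section~\ref{S:updown} we derive from it a maximum principle for the
mass in such a half-space.

Using opposite time directions for outgoing and incoming waves is a device of Killip, Tao, and Visan \cite{KTV},
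who gain regularity from it for radial elliptic solutions. A similar splitting underlies the Carleman
inequalities with linear weights in \cite{IK,KPV}; see \cite{Jensen} for non-elliptic $L$, and \cite{KRS} for
unique continuation from half-spaces for non-elliptic second order operators.

The maximum principle forces the width of an almost periodic solution to be convex in time, up to constants. Since
the width cannot grow faster than $|t|^{1/2}$, the solution must be soliton-like and move along a straight line.
This is shown in Section~\ref{S:enemy}, and this last enemy is excluded in Section~\ref{S:soliton}.
Corollary~\ref{C:H1} is proved in Section~\ref{S:H1}.

\section{Notation and linear estimates}\label{S:linear}

\subsection{Some notation}
Implicit constants may depend on $k$, $l$, and $b$; other dependence is shown by subscripts or stated. Let
$X:=L^r(\R^d,|x|^{-b}dx)$, so that $Z=L^r_tX$. Let $X'$ and $Z'=L^{r'}_tX'$ be the dual spaces for the unweighted
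pairing, so that $\|\Psi\|_{Z'}=\||x|^{b/r}\Psi\|_{L^{r'}_{t,x}}$. By H\"older's inequality,
\begin{equation}\label{nonlinear}
\begin{gathered}
\|F_a(u)\|_{Z'}\le\|u\|_Z^{p+1},\\
\|F_a(u)-F_a(v)\|_{Z'}\lesssim(\|u\|_Z+\|v\|_Z)^p\|u-v\|_Z .
\end{gathered}
\end{equation}
We write
$$
\cD^\pm\Psi(t):=\int_{\pm(t-s)>0}e^{i(t-s)L}\Psi(s)\,ds,\qquad
\cD_\tau\Psi(t):=\int_\tau^te^{i(t-s)L}\Psi(s)\,ds,
$$
where $\tau\in[-\infty,\infty]$. Note that $\cD_\tau\Psi=\cD^+(1_{s>\tau}\Psi)-\cD^-(1_{s<\tau}\Psi)$.

\subsection{Strichartz estimates}
The free propagator is given by
\begin{equation}\label{kernel}
e^{itL}f(x)=c_\pm|t|^{-d/2}\int_{\R^d}e^{iQ(x-y)/4t}f(y)\,dy\qquad(\pm t>0).
\end{equation}
It therefore obeys the usual dispersive estimate, and hence \cite{KT}
\begin{equation}\label{strichartz}
\|e^{itL}f\|_{L^{r_1}_tL^{q_1}_x}\lesssim_{r_1}\|f\|_2\quad\text{when}\quad\tfrac2{r_1}+\tfrac d{q_1}=\tfrac d2,\quad r_1>2.
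\end{equation}
The exponent paired with $r$ in this way is $q:=rd/(d-b)\in(2,\infty)$.

\begin{lemma}[Weighted Strichartz]\label{L:strichartz}
Let $P$ be the identity or the Fourier projection onto a half-space. Then, uniformly in $P$,
$$
\|e^{itL}f\|_Z\lesssim\|e^{itL}f\|_{L^{r,2}_tX}\lesssim\|f\|_2,\qquad
\|P\cD^\pm\Psi\|_{Z\cap L^\infty_tL^2_x}\lesssim\|\Psi\|_{Z'}.
$$
\end{lemma}

\begin{proof}
H\"older's inequality in Lorentz spaces \cite{ONeil} gives $L^{q,2}\subset L^{q,r}\subset X$, and so
$X'\subset L^{q',2}$. By real interpolation and the M.~Riesz theorem, $P$ is bounded on $L^{q,2}$, and $e^{itL}$ maps
$L^{q',2}$ to $L^{q,2}$ with norm $O(|t|^{-2/r})$. Thus
$$
\|Pe^{itL}h\|_X\lesssim|t|^{-2/r}\|h\|_{X'}.
$$
As $r>2$, convolution with $|t|^{-2/r}$ maps $L^{r',2}(\R)$ to $L^{r,2}(\R)$; see \cite{ONeil}. Also,
$L^{r'}\subset L^{r',2}$ and $L^{r,2}\subset L^r$. This bounds $P\cD^\pm$ from $Z'$ to $Z$. The remaining estimates
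follow by the $TT^*$ argument and duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Existence, uniqueness, the blowup and scattering criteria, and (i) follow from Lemma~\ref{L:strichartz} and
\eqref{nonlinear} by contraction in a small ball of $Z(I)$. If $iu_t+Lu=\Psi$, then
$$
\|u(t_2)\|_2^2-\|u(t_1)\|_2^2=2\Im\int_{t_1}^{t_2}\!\!\int\bar u\Psi\,dx\,dt
$$
for $\Psi\in L^1_tL^2_x$, and by density for $\Psi\in Z'$. As $a$ is real, the mass is conserved.

For (ii), put $w:=u-\tilde u$, so that $w=-e-i\cD_{t_0}[F_a(\tilde u+w)-F_a(\tilde u)]$. Divide each side of $t_0$
into $O_K(1)$ consecutive intervals $I_j$ on which $\|\tilde u\|_Z\le\eta$, with $\eta$ a small constant. As long as
$\|w\|_Z\le1$,
$$
\|w\|_{Z(I_j)}\lesssim\|e\|_{Z(I)}+(K+1)^p\|w\|_{Z(I_1\cup\dots\cup I_{j-1})}+(\eta+\|w\|_{Z(I_j)})^p\|w\|_{Z(I_j)}.
$$
Induction on $j$ and a continuity argument give the claim.
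\end{proof}

\subsection{Local compactness}
The next lemma will let us pass to weak limits in the coefficient.

\begin{lemma}[Local compactness]\label{L:compact}
Let $\Omega\subset\R\times\R^d$ be compact.
\begin{itemize}
\item[(i)] The map $f\mapsto1_\Omega e^{itL}f$ is compact from $L^2_x$ to $L^2_{t,x}$.
\item[(ii)] The maps $1_\Omega\cD^\pm$ are compact from $Z'$ to $L^2_{t,x}$.
\item[(iii)] If $\Psi_n\wto0$ in $Z'$ and $|\Psi_n|\le\Psi_0\in Z'$, then $\cD^\pm\Psi_n\to0$ in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be the map in (i). By \eqref{kernel}, the part of $TT^*$ where $|t-s|>\eta$ is Hilbert--Schmidt. The rest has
norm at most $2\eta$. This proves (i).

We next show that $\cD^\pm1_\Omega$ is compact from $L^2_{t,x}$ to $Z$. Cut the time axis into intervals $I_j$ of
length $\eta$. The part of the operator where $s$ and $t$ lie in different intervals is a finite sum of the maps
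$\Psi\mapsto1_{\{t\text{ beyond }I_j\}}\,e^{itL}T^*(1_{I_j}\Psi)$, each of which is compact by (i). By Minkowski's
inequality, the remaining part is bounded in $Z(I_j)$ by
$C\|\Psi\|_{L^1_tL^2_x(I_j)}\le C\eta^{1/2}\|\Psi\|_{L^2_{t,x}(I_j)}$. As $r>2$, it has norm $O(\eta^{1/2})$.

Taking adjoints gives (ii). For (iii), restrict $\Psi_n$ to a bounded set on which $\Psi_0$ is bounded. This can be
done with an error that is small in $Z'$, uniformly in $n$, and the restrictions tend weakly to zero in
$L^2_{t,x}$.
\end{proof}

\section{An inverse Strichartz inequality}\label{S:inverse}

In this section and the next, we work in one of two settings:
\begin{itemize}
\item[(A)] $b=0$, $k\ge2$, $W$ is the axis, and all data and coefficients are axially symmetric;
\item[(B)] $0<b<2$ and $W=\{0\}$.
\end{itemize}

\begin{proposition}[Inverse Strichartz]\label{P:inverse}
Let $f_n$ be bounded in $L^2_x$, with $\inf_n\|e^{itL}f_n\|_Z>0$. After passing to a subsequence, there are
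$g_n\in G_W$ and $t_n\in\R$ so that $e^{it_nL}g_n^{-1}f_n$ converges weakly to a non-zero function.
\end{proposition}

As in \cite{JKV}, we find the scale by first looking at the distribution of the norm in time. We then use two
lemmas. The first is a $TT^*$ argument.

\begin{lemma}[Correlation]\label{L:corr}
Let $u=e^{itL}f$ with $\|f\|_2\le1$. Let $\cT\subset\R$ and $E\subset\cT\times\R^d$ be measurable, and put
$w_t:=1_{E_t}u(t)$, where $E_t$ is the slice of $E$ at time $t$. Suppose that $|\cT|\ge K^{-1}$, and that
$|E_t|\le K$ and $\|w_t\|_2\ge K^{-1}$ for $t\in\cT$. Then there are $s\in\cT$ and $\eta=\eta(K)>0$ with
\begin{equation}\label{corr}
\int_{t\in\cT,\ \eta\le|t-s|\le1/\eta}\bigl|\langle e^{i(t-s)L}w_s,w_t\rangle\bigr|\,dt\ge\eta.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|\cT|=K^{-1}$. Since
$$
K^{-3}\le\int_\cT\|w_t\|_2^2\,dt=\Bigl\langle\int_\cT e^{-itL}w_t\,dt,\ f\Bigr\rangle,
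$$
the integral of $|\langle e^{i(t-s)L}w_s,w_t\rangle|$ over $\cT\times\cT$ is at least $K^{-6}$. The integrand is at
most $1$. It is also $O(K|t-s|^{-d/2})$, because $\|w_t\|_1\le K^{1/2}$. Hence, for small $\eta$, the regions
$|t-s|<\eta$ and $|t-s|>1/\eta$ contribute less than half. Now average in $s$.
\end{proof}

The second lemma is combinatorial. Its proof begins with the counting argument of K\H{o}v\'ari, S\'os, and
Tur\'an \cite{KST}.

\begin{lemma}[Nearly orthogonal triples]\label{L:triples}
Let $S\subset\R^d$ with $|S|\le K$, and suppose that
$$
\Gamma:=\{(x,y,z)\in S^3:\ |Q(x-y,z-y)|\le K\}
$$
has measure at least $K^{-1}$. Then there is $S_0\subset S$ with $|S_0|\gtrsim_K1$ so that
$|Q(x-\tilde x)|\lesssim_K1$ for all $x,\tilde x\in S_0$.
\end{lemma}

\begin{proof}
Note that $|S|\ge K^{-1/3}$. Let $n:=d+2$, and choose $x,y_1,\dots,y_n,z_1,\dots,z_n$ independently and uniformly
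from $S$. By two applications of Jensen's inequality, the probability that $(x,y_i,z_j)\in\Gamma$ for all $i,j$ is at
least $\gamma:=K^{-4n^2}$.

To any $d+1$ points we associate the $d\times d$ matrix whose columns are the edges issuing from one of them. Call
an $n$-tuple \emph{flat} if all such matrices formed from its points have determinant at most $\delta$ in modulus.
Given a flat tuple, take the $d+1$ points with the largest determinant, which is almost surely non-zero. By
Cramer's rule, the remaining point lies in a parallelepiped that is determined by these points and has volume at
most $2^d\delta$. So a random tuple is flat with probability at most $n2^d\delta/|S|$. We choose $\delta\gtrsim_K1$
to make this at most $\gamma/4$.

We can now fix tuples $(y_i)$ and $(z_j)$, neither of them flat, for which
$$
S_0:=\{x\in S:\ (x,y_i,z_j)\in\Gamma\text{ for all }i,j\}
$$
has measure at least $\gamma|S|/2$. Let $Y_1$ and $Y_2$ be edge matrices of these tuples with $|\det Y_i|>\delta$.
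Taking differences of $Q(x-y,z-y)$ in two of its three variables, we find that
$$
|Q(v,y_i-y_{i'})|,\quad|Q(v,z_j-z_{j'})|,\quad|Q(y_i-y_{i'},z_j-z_{j'})|\ \le\ 4K
$$
for all $v\in S_0-S_0$. Thus $Y_1^TAv$, $Y_2^TAv$, and $Y_2^TAY_1$ are $O_K(1)$. The last matrix has determinant
at least $\delta^2$ in modulus, so its inverse is $O_K(1)$ too. The lemma now follows from the identity
\[
Q(v)=(Y_1^TAv)^T(Y_2^TAY_1)^{-1}(Y_2^TAv).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:inverse}]
Let $u=e^{itL}f$, with $\|f\|_2\le1$ and $\|u\|_Z\ge\eps$. Constants in this proof may depend on $\eps$, but not
otherwise on $f$.

\emph{Step 1: The scale.} The function $t\mapsto\|u(t)\|_X$ is $O(1)$ in $L^{r,2}$ and at least $\eps$ in $L^r$.
As $r>2$, its $L^{r,\infty}$ norm is $\gtrsim1$. After rescaling $f$, we may therefore assume that $\|u(t)\|_X>1$ on
a set of times of measure $\gtrsim1$. Fix a pair as in \eqref{strichartz} with $2<r_1<r$, so that $q_1>q\ge r$. By
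Chebyshev's inequality, there is a set $\cT$ with $|\cT|\sim1$ on which
\begin{equation}\label{three norms}
\|u(t)\|_X>1,\qquad\|u(t)\|_2\le1,\qquad\|u(t)\|_{q_1}\lesssim1.
\end{equation}

\emph{Step 2: Concentration in space.} We claim that there are constants $R_1,c_1>0$ so that the open set
$$
\cT_*:=\bigl\{t:\ \|u(t)\|_{L^2(B(x_0,R_1))}>c_1\text{ for some }x_0\in W\bigr\}
$$
has measure $\gtrsim1$.

Consider first setting (B), and let $t\in\cT$. By \eqref{three norms}, $\|u(t)\|_r\lesssim1$, so the region $|x|>R$
contributes $O(R^{-b})$ to $\|u(t)\|_X^r$. Since $q_1>q$, the weight $|x|^{-b}$ is locally in $L^{(q_1/r)'}$. Hence
the region $|x|<1/R$ also contributes little when $R$ is large. Thus $\|u(t)\|_{L^r(B(0,R))}\gtrsim1$ for some
$R\sim1$. Interpolating between $L^2$ and $L^{q_1}$ on this ball proves the claim.

Now consider setting (A), where $X=L^r$. By \eqref{three norms}, there is a constant $K$ so that the axially
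symmetric sets $E_t:=\{x:K^{-1}<|u(t,x)|<K\}$ have measure $\sim1$ for $t\in\cT$.

We first show that these sets are often close to the axis. Let $w,\tilde w$ be axially symmetric and supported in
$|x'|>R$. In \eqref{kernel} we may replace $e^{-ix'\cdot y'/2t}$ by its average over rotations of $y'$. As $k\ge2$,
this average is $O(|t|^{1/2}(|x'||y'|)^{-1/2})$, and so
$$
|\langle e^{i\tau L}w,\tilde w\rangle|\lesssim R^{-1}|\tau|^{(1-d)/2}\|w\|_1\|\tilde w\|_1.
$$
Suppose that, for half of the times in $\cT$, half of $E_t$ lies in $|x'|>R$. Applying Lemma~\ref{L:corr} to these
halves gives $R\lesssim1$. So for some $R\sim1$, there is $\cT_1\subset\cT$ with $|\cT_1|\sim1$ on which
$S_t:=E_t\cap\{|x'|\le R\}$ has measure $\sim1$.

Let $\cT_2$ be any subset of $\cT_1$ with $|\cT_2|\ge|\cT_1|/2$. Apply Lemma~\ref{L:corr} on $\cT_2$ with
$w_t=1_{S_t}u(t)$. Since $\|w_t\|_{4/3}\lesssim1$, we find $s\in\cT_2$ with
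$$
\int_{\eta\le|\tau|\le1/\eta}\|e^{i\tau L}w_s\|_4^4\,d\tau\gtrsim1.
$$
By \eqref{kernel}, $\|e^{i\tau L}w_s\|_4$ is comparable, in this range, to the $L^4$ norm of the Fourier transform of
$e^{i\sigma Q}w_s$, where $\sigma=1/4\tau$. Choose a Schwartz function $\chi\ge0$ with $\chi(\sigma)\ge1$ for
$|\sigma|\le1/\eta$ and with $\hat\chi$ compactly supported. We have
$$
Q(x)-Q(y)+Q(z)-Q(x-y+z)=-2Q(x-y,z-y).
$$
So Plancherel's theorem and integration against $\chi(\sigma)\,d\sigma$ give
$$
1\lesssim\iiint\bigl|w_s(x)w_s(y)w_s(z)w_s(x-y+z)\bigr|\,\bigl|\hat\chi\bigl(2Q(x-y,z-y)\bigr)\bigr|\,dx\,dy\,dz.
$$
As $|w_s|\le K1_{S_s}$, Lemma~\ref{L:triples} applies to $S_s$. It yields a subset $S_0$ of measure $\gtrsim1$ whose
differences $v$ obey $|Q(v)|\lesssim1$. They also obey $|v'|\le2R$, and hence
$|v''|^2=|v'|^2-Q(v)\lesssim1$. Thus $S_0$ lies in a ball of radius $O(1)$ centered on the axis, and
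$|u(s)|>K^{-1}$ on $S_0$.

This shows that $s\in\cT_*$, for constants $R_1,c_1$ that do not depend on $\cT_2$. Consequently,
$\cT_1\setminus\cT_*$ has measure less than $|\cT_1|/2$, which proves the claim.

\emph{Step 3: Concentration in phase space.} For $t\in\cT_*$, select a ball $B_t$ as in the definition of $\cT_*$.
This can be done measurably by taking the centers from a countable dense subset of $W$. Apply
Lemma~\ref{L:corr} with $E_t=B_t$. We obtain times $s,t$ with $|t-s|\sim1$ and a point $x\in B_t$ at which
$$
\bigl|e^{i(t-s)L}[1_{B_s}u(s)](x)\bigr|\gtrsim1.
$$
Let $x_0$ be the center of $B_s$ and let $\tau=t-s$. Since $x$ is within $R_1$ of $W$, we can write
$A(x-x_0)/2\tau=\xi_0+\xi_1$ with $\xi_0\in W$ and $|\xi_1|\lesssim1$. By \eqref{kernel},
$$
\bigl|\langle e^{-i\xi_0\cdot y}u(s,x_0+y),\psi\rangle_{L^2_y}\bigr|\gtrsim1,\qquad\text{where}\quad
\psi(y):=1_{|y|<R_1}e^{i\xi_1\cdot y-iQ(y)/4\tau}.
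$$
The functions $\psi$ that arise in this way lie in a fixed compact subset of $L^2$.

Applying this to $f_n$ and undoing the rescaling, we find $\tilde g_n\in G_W$ and $s_n\in\R$ so that a subsequence of
$\tilde g_n^{-1}e^{is_nL}f_n$ has a non-zero weak limit. Finally, the formula for $T_g$ shows that
$\tilde g_n^{-1}e^{is_nL}=e^{it_nL}g_n^{-1}$ for suitable $g_n\in G_W$ and $t_n\in\R$.
\end{proof}

\section{Almost periodic solutions}\label{S:ap}

We now prove Theorem~\ref{T:reduction}. In setting (A) or (B), let $S(M)$ be the supremum of $\|u\|_{Z(I)}$ over all
coefficients, all compact intervals $I$, and all solutions on $I$ of mass at most $M$. Put
$$
M_c:=\sup\{M:\ S(M)<\infty\}.
$$
By Proposition~\ref{local}, $M_c>0$, and the main theorems assert precisely that $M_c=\infty$. Suppose that
$M_c<\infty$.

\begin{proposition}[Palais--Smale condition]\label{P:PS}
Let $u_n$ be solutions on compact intervals $I_n\ni0$, with $\limsup M(u_n)\le M_c$. Suppose that the $Z$ norms of
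$u_n$ on both $I_n\cap[0,\infty)$ and $I_n\cap(-\infty,0]$ tend to infinity. Then there are $g_n\in G_W$ so that
$g_n^{-1}u_n(0)$ has a subsequence converging in $L^2_x$.
\end{proposition}

\begin{proof}
We pass to subsequences freely. By Proposition~\ref{local}(i), $\|e^{itL}u_n(0)\|_Z>\eta_0$, so
Proposition~\ref{P:inverse} applies. We transform $u_n$ by a symmetry and by a time translation that moves $0$ to
a time $\tau_n$. We may then assume that
$$
e^{-i\tau_nL}u_n(\tau_n)=\phi+\rho_n,\qquad\phi\neq0,\qquad\rho_n\wto0,\qquad\tau_n\to\tau\in[-\infty,\infty].
$$
Let $a_n$ be the coefficient of the transformed $u_n$. We may assume that $a_n\to a$ weak-$*$ in $L^\infty$.

Suppose first that $\rho_n\to0$ in $L^2_x$. If $\tau=\pm\infty$, then the free evolution of $u_n(\tau_n)$ tends to
zero in $Z(\{\pm(t-\tau_n)>0\})$. By Proposition~\ref{local}(i), this contradicts the hypothesis. So $\tau$ is
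finite and $u_n(\tau_n)\to e^{i\tau L}\phi$, as desired.

It remains to exclude $\liminf\|\rho_n\|_2>0$. In this case $M(\phi)<M_c$ and $\limsup M(\rho_n)<M_c$, because
$M(u_n)=M(\phi)+M(\rho_n)+o(1)$. Hence the solutions of
$$
v=e^{itL}\phi-i\cD_\tau F_a(v),\qquad w_n=e^{itL}\rho_n-i\cD_{\tau_n}F_{a_n}(w_n)
$$
are global and bounded in $Z$, uniformly for large $n$.

We claim that $w_n\to0$ almost everywhere. By Lemma~\ref{L:compact}(i) and (ii), $w_n$ converges in
$L^2_{\mathrm{loc}}$ and almost everywhere to some $w\in Z$, and $e^{itL}\rho_n\to0$ in $L^2_{\mathrm{loc}}$. Let $\Psi$
be a weak limit of $F_{a_n}(w_n)$ in $Z'$. A sequence that is bounded in $Z'$ and converges almost everywhere also
converges weakly, so $|\Psi|\le|x|^{-b}|w|^{p+1}$. Moreover, $w=-i\cD_\tau\Psi$. Therefore
$\|w\|_{Z(J)}\lesssim\|w\|_{Z(J)}^{p+1}$ for each interval $J$ with an endpoint at $\tau$. By continuity in the other
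endpoint, $w=0$.

It follows that $|w_n|^\theta\wto0$ in $L^{r/\theta}(|x|^{-b}dx\,dt)$ for $0<\theta<r$. Since
$$
|F_{a_n}(v+w_n)-F_{a_n}(v)-F_{a_n}(w_n)|\lesssim|x|^{-b}\bigl(|v|^p|w_n|+|v||w_n|^p\bigr),
$$
the left side tends to zero in $Z'$. By Lemma~\ref{L:compact}(iii),
$$
\cD_{\tau_n}[F_{a_n}(v)-F_a(v)]\to0\quad\text{in }Z.
$$
Also, $(\cD_{\tau_n}-\cD_\tau)F_a(v)\to0$ in $Z$, since $F_a(v)\in Z'$. Thus $\tilde u=v+w_n$ satisfies the
hypothesis of Proposition~\ref{local}(ii), with coefficient $a_n$, data $u_n(\tau_n)$ at time $\tau_n$, and an error
tending to zero. So $u_n$ is bounded in $Z(I_n)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
Choose solutions $u_n$ on compact intervals with $M(u_n)\le M_c+1/n$ and with $Z$ norms tending to infinity.
Translate in time so that $t=0$ divides each norm equally. By Proposition~\ref{P:PS}, after applying symmetries we
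may assume that $u_n(0)\to u_0$ in $L^2_x$, and that the coefficients $a_n$ converge weak-$*$ to $a$.

Let $u$ be the maximal-lifespan solution with coefficient $a$ and data $u_0$. If $u$ did not blow up forward in time,
it would lie in $Z([0,\infty))$. Lemma~\ref{L:compact}(iii) and Proposition~\ref{local}(ii), with $\tilde u=u$, would
then bound $u_n$ in $Z([0,\infty))$, which is impossible. The same applies backward in time. So $u$ is non-zero,
has mass at most $M_c$, and blows up in both directions.

The operator $\mathcal C:=e^{-|x|^2}e^{\Delta}$ is compact and injective on $L^2_x$. For each $t$, choose
$g(t)\in G_W$ with
$$
\|\mathcal Cg(t)^{-1}u(t)\|_2\ge\tfrac12\sup_{g\in G_W}\|\mathcal Cg^{-1}u(t)\|_2.
$$
Let $t_n$ be any sequence in the lifespan of $u$. By Proposition~\ref{P:PS}, along a subsequence,
$g_n^{-1}u(t_n)\to f\ne0$ for some $g_n\in G_W$. Put $h_n:=g(t_n)^{-1}g_n$. Then
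$\liminf\|\mathcal Ch_nf\|_2\ge\frac12\|\mathcal Cf\|_2>0$. By \eqref{weak null}, $h_n$ has a convergent subsequence,
and hence so does $g(t_n)^{-1}u(t_n)$. Thus $\{g(t)^{-1}u(t)\}$ is precompact.
\end{proof}

From now on, $W$ is any of the subspaces allowed in Definition~\ref{D:sym}, and no symmetry is assumed. The next
lemma is the local constancy property of \cite[Section~3]{KTV}, adapted to our equation.

\begin{lemma}[The width varies parabolically]\label{L:width}
Let $u$ be a non-zero maximal-lifespan solution on $I$ that is almost periodic modulo $G_W$. Then, for all
$t,t_0\in I$,
\begin{equation}\label{parabolic}
\lambda(t)^2\lesssim_u\dist(t,\R\setminus I)\qquad\text{and}\qquad\lambda(t)^2\lesssim_u\lambda(t_0)^2+|t-t_0|.
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=T_{g(t)^{-1}}[u(t+\cdot)]$, a solution with $v(0)\in\cK$. As $\delta\to0$, the quantities
$\|e^{isL}f\|_{Z([-\delta,\delta])}$ and $\sup_{|s|\le\delta}\|e^{isL}f-f\|_2$ tend to zero uniformly for $f\in\cK$.
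By Proposition~\ref{local}(i), there is $\delta=\delta(u)>0$ so that $v$ exists on $[-\delta,\delta]$ and
$|\langle v(s),v(0)\rangle|\ge M(u)/2$ there. The existence gives the first bound.

Now $v(s)\in h\cK$, where $h\in G_W$ has scaling parameter $N(t+s\lambda(t)^2)/N(t)$. By \eqref{weak null} and the
compactness of $\cK$, the element $h$ is confined to a compact set. Hence $\lambda(t_0)\sim_u\lambda(t)$ if
$|t-t_0|\le\delta\lambda(t)^2$. Otherwise, $\lambda(t)^2<|t-t_0|/\delta$. This gives the second bound.
\end{proof}

\section{An up/down decomposition}\label{S:updown}

Here we use that $Q$ is indefinite. A \emph{null half-space} is a set
$$
H=\{(t,x):\ m\cdot x>\alpha+\beta t\},\qquad\text{where }|m|=1,\quad Q(m)=0,\quad\alpha,\beta\in\R.
$$
We write $H(t)$ for its slice at time $t$. A free wave of frequency $\xi$ has velocity $2A\xi$. Accordingly, we let
$P_+$ be the Fourier projection onto $\{2Q(m,\xi)>\beta\}$, and we let $P_-:=1-P_+$.

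\begin{lemma}[One-way propagation]\label{L:oneway}
If $\pm(s-t)\ge0$, then
$$
1_{H(t)}\,e^{i(t-s)L}P_\pm=1_{H(t)}\,e^{i(t-s)L}P_\pm\,1_{H(s)}\qquad\text{on }L^2_x.
$$
\end{lemma}

\begin{proof}
Write $x=ym+x^\perp$ and $\xi=\eta m+\zeta$, with $x^\perp,\zeta\perp m$. Since $Q(m)=0$,
$$
Q(\xi)=2\eta\,Q(m,\zeta)+Q(\zeta)\qquad\text{and}\qquad Q(m,\xi)=Q(m,\zeta).
$$
Let $\tilde f(y,\zeta)$ be the Fourier transform of $f$ in $x^\perp$ alone. In this representation, $1_{H(t)}$ is a
cutoff in $y$, the projections $P_\pm$ are cutoffs in $\zeta$, and $e^{i(t-s)L}$ sends $\tilde f$ to
$$
e^{-i(t-s)Q(\zeta)}\tilde f\bigl(y+2(s-t)Q(m,\zeta),\zeta\bigr).
$$
If $\pm(s-t)\ge0$ and $\zeta$ is in the support of $P_\pm$, then $2(s-t)Q(m,\zeta)\ge\beta(s-t)$. So
$y>\alpha+\beta t$ implies $y+2(s-t)Q(m,\zeta)>\alpha+\beta s$.
\end{proof}

Let $u$ be a solution on $[t_1,t_2]$. We apply \eqref{duhamel} from time $t_1$ to $P_-u$, and from time $t_2$ to
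$P_+u$. By Lemma~\ref{L:oneway}, which extends to sources in $Z'$ by density, the following identity holds on $H$
for $t_1\le t\le t_2$:
\begin{equation}\label{updown}
\begin{aligned}
u(t)={}&e^{i(t-t_1)L}P_-u(t_1)+e^{i(t-t_2)L}P_+u(t_2)\\
&-iP_-\cD_{t_1}[1_HF_a(u)](t)-iP_+\cD_{t_2}[1_HF_a(u)](t).
\end{aligned}
\end{equation}
By the same lemma, we may also replace $u(t_j)$ by $1_{H(t_j)}u(t_j)$ here.

\begin{proposition}[Maximum principle]\label{P:max}
There are constants $\eps_0,C_0>0$ with the following property. Let $u$ be a solution on $[t_1,t_2]$, of any mass,
and let $H$ be a null half-space. If
$$
\|u(t_1)\|_{L^2(H(t_1))}+\|u(t_2)\|_{L^2(H(t_2))}\le\eps,\qquad0<\eps\le\eps_0,
$$
then
$$
\|1_Hu\|_{Z([t_1,t_2])}\le C_0\eps\qquad\text{and}\qquad\sup_{t_1\le t\le t_2}\|u(t)\|_{L^2(H(t))}\le C_0\eps.
$$
\end{proposition}

\begin{proof}
For $\sigma\ge0$, let $H_\sigma\subset H$ be the half-space obtained by replacing $\alpha$ with $\alpha+\sigma$, and put
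$\Phi(\sigma):=\|1_{H_\sigma}u\|_{Z([t_1,t_2])}$. By \eqref{updown}, Lemma~\ref{L:strichartz}, and \eqref{nonlinear},
\begin{equation}\label{boot}
\Phi(\sigma)+\sup_{t_1\le t\le t_2}\|u(t)\|_{L^2(H_\sigma(t))}\le C\eps+C\Phi(\sigma)^{p+1}.
\end{equation}
Since $u\in Z([t_1,t_2])$, the function $\Phi$ is continuous and tends to zero as $\sigma\to\infty$. Choose $\eps_0$ with
$C(2C\eps_0)^p\le\frac14$. Then \eqref{boot} shows that $\Phi$ never takes the value $2C\eps$. Hence
$\Phi(0)<2C\eps$, and the proposition holds with $C_0=2C$.
\end{proof}

Note that the continuity argument runs in space rather than in time. This is why nothing need be known about $u$
outside $H$.

Our second consequence of \eqref{updown} uses the absence of radiation, in the manner of the reduced Duhamel
formula of \cite{TVZ:min}.

\begin{proposition}[Vanishing]\label{P:vanish}
Let $u$ be a global solution with $e^{-itL}u(t)\wto0$ as $t\to\pm\infty$. If $H$ is a null half-space and
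$\sup_t\|u(t)\|_{L^2(H(t))}\le\eps_0/2$, then $u=0$ on $H$.
\end{proposition}

\begin{proof}
Applying Proposition~\ref{P:max} on $[-n,n]$ for all $n$, we get $\Phi:=\|1_Hu\|_Z\le C_0\eps_0$. In particular,
$1_HF_a(u)\in Z'$. Fix $t$, and send $t_1\to-\infty$ and $t_2\to\infty$ in \eqref{updown}. The first two terms tend
weakly to zero and the last two converge in $L^2_x$. Thus
$$
u=-iP_-\cD^+[1_HF_a(u)]+iP_+\cD^-[1_HF_a(u)]\quad\text{on }H.
$$
With the constant $C$ of \eqref{boot}, this gives $\Phi\le C\Phi^{p+1}\le\Phi/4$. So $\Phi=0$.
\end{proof}

\section{One enemy}\label{S:enemy}

In this section and the next, $u$ is a non-zero maximal-lifespan solution on $I$ that is almost periodic modulo
$G_W$. We fix a unit vector $m$ with $Q(m)=0$ and put $y(t):=m\cdot x(t)$. A \emph{slab} is a set of the form
$\{x:c_1\le m\cdot x\le c_2\}$, and its \emph{thickness} is $c_2-c_1$.

By the compactness of $\cK$, for every $\eps>0$ there are $R,\kappa>0$ so that, for all $t\in I$,
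\begin{gather}
\|u(t)\|_{L^2(|x-x(t)|>R\lambda(t))}\le\eps,\label{tight}\\
\|u(t)\|_{L^2(\Sigma)}\le\eps\quad\text{for each slab $\Sigma$ of thickness at most $\kappa\lambda(t)$}.\label{thin}
\end{gather}

\begin{lemma}[Convexity of the width]\label{L:convex}
Let $t_1<t<t_2$ lie in $I$. Let $\bar\lambda$ and $\bar y$ be the affine functions that agree with $\lambda$ and $y$ at
$t_1$ and $t_2$. Then
$$
\lambda(t)+|y(t)-\bar y(t)|\lesssim_u\bar\lambda(t).
$$
\end{lemma}

\begin{proof}
Take $\eps\le\eps_0/2$ so small that $(1+8C_0^2)\eps^2\le M(u)/4$, and let $R$ and $\kappa$ be as above. The two sets
$\{\pm(m\cdot x-\bar y(t))>R\bar\lambda(t)\}$ are null half-spaces. By \eqref{tight} and Proposition~\ref{P:max}, each
carries mass at most $4C_0^2\eps^2$ at time $t$. So the slab $|m\cdot x-\bar y(t)|\le R\bar\lambda(t)$ carries at
least three quarters of the mass.

By \eqref{thin}, we must then have $2R\bar\lambda(t)>\kappa\lambda(t)$. By \eqref{tight}, the slab
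$|m\cdot x-y(t)|\le R\lambda(t)$ also carries three quarters of the mass. The two slabs must meet, and so
$|y(t)-\bar y(t)|\le R\lambda(t)+R\bar\lambda(t)$.
\end{proof}

\begin{proposition}[The solution is soliton-like]\label{P:soliton}
We have $I=\R$ and $\lambda(t)\sim_u1$. Moreover, there is $\beta\in\R$ with $|y(t)-\beta t|\lesssim_u1$ for all $t$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:convex} gives
\begin{equation}\label{convex}
\lambda(t)\lesssim_u\frac{t_2-t}{t_2-t_1}\lambda(t_1)+\frac{t-t_1}{t_2-t_1}\lambda(t_2).
\end{equation}
Fix $t$ and $t_1$, and send $t_2\to\sup I$. By \eqref{parabolic}, $\lambda(t_2)\to0$ if $\sup I$ is finite, and
$\lambda(t_2)=O(t_2^{1/2})$ otherwise. In both cases the last term of \eqref{convex} tends to zero, so
$\lambda(t)\lesssim_u\lambda(t_1)$ whenever $t_1<t$. Sending $t_1\to\inf I$ instead gives
$\lambda(t)\lesssim_u\lambda(t_2)$ whenever $t<t_2$. Hence $\lambda\sim_u1$, and \eqref{parabolic} then shows that
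$I=\R$.

By Lemma~\ref{L:convex}, for each $n\ge1$ there is an affine function $\bar y_n$ with $|y-\bar y_n|\lesssim_u1$ on
$[-n,n]$. The values $\bar y_n(0)$ and $\bar y_n(1)$ are bounded, so a subsequence of $\bar y_n$ converges. We take
$\beta$ to be the slope of the limit.
\end{proof}

\section{No room for a soliton}\label{S:soliton}

\begin{proof}[Proof of Theorem~\ref{T:liouville}]
Suppose that $u\ne0$. By Proposition~\ref{P:soliton}, $u$ is global and $\lambda\sim_u1$. Let
$\psi\in L^1_x\cap L^2_x$ and $\eps>0$. By \eqref{tight} and the dispersive estimate,
$$
|\langle u(t),e^{itL}\psi\rangle|\le\eps\|\psi\|_2+O_{u,\eps}\bigl(|t|^{-d/2}\|\psi\|_1\bigr).
$$
Hence $e^{-itL}u(t)\wto0$ as $t\to\pm\infty$.

Let $\beta$ be as in Proposition~\ref{P:soliton}, and consider
$$
\omega(\alpha):=\sup_{t\in\R}\|u(t)\|_{L^2(m\cdot x>\alpha+\beta t)}.
$$
By \eqref{thin}, $\omega$ is continuous. By \eqref{tight} and Proposition~\ref{P:soliton}, it tends to $0$ as
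$\alpha\to\infty$ and to $M(u)^{1/2}>0$ as $\alpha\to-\infty$. So there is $\alpha$ with
$0<\omega(\alpha)\le\eps_0/2$. But then Proposition~\ref{P:vanish} gives $\omega(\alpha)=0$, a contradiction.
\end{proof}

Theorems~\ref{T:reduction} and~\ref{T:liouville} together show that $M_c=\infty$ in both settings. This completes
the proofs of Theorems~\ref{T:axial} and~\ref{T:inhom}.

\section{A regularity result}\label{S:H1}

\begin{proof}[Proof of Corollary~\ref{C:H1}]
By Theorem~\ref{T:axial}, we can divide each half of the time axis into $C(M(u_0))$ intervals on which
$\|u\|_Z\le\eta$, where $\eta$ is a small constant. For $h\in\R^d$, the translate $u(t,x+h)$ also solves
\eqref{hnls}, and it has the same $Z$ norm as $u$ on each interval. Put $z:=u(t,x+h)-u(t,x)$. On any of these
intervals $J$, and for any $t_0\in J$, Lemma~\ref{L:strichartz} and \eqref{nonlinear} give
$$
\|z\|_{Z(J)}+\|z\|_{L^\infty_tL^2_x(J\times\R^d)}\lesssim\|z(t_0)\|_2+\eta^p\|z\|_{Z(J)}.
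$$
We absorb the last term and iterate over the intervals, obtaining
$$
\sup_t\|z(t)\|_2\lesssim_{M(u_0)}\|z(0)\|_2\le|h|\,\|\nabla u_0\|_2.
$$
Dividing by $|h|$ and letting $h\to0$ completes the proof.
\end{proof}

\end{document}
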